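# Maxwell scattering by monotone biperiodic layers: uniqueness without vertical regularity, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a lossless biperiodic dielectric layer on a perfectly conducting plate. Lechleiter and Nguyen proved unique solvability of the scattering problem at all wave numbers when the permittivity is Lipschitz, increases with height, and has small vertical and horizontal derivatives. We remove every vertical hypothesis except monotonicity, and we weaken the horizontal one. We then prove that the horizontal hypothesis cannot be removed: there are smooth monotone layers, with arbitrarily small contrast and vertical derivative, that carry a bound state in the continuum.

## 1. The problem and the results

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$, $Y=(0,2\pi)^2$ and $\Omega=Y\times(0,h)$. Integrals over a horizontal period cell are normalized to be averages. The subscript $T$ denotes the horizontal part of a vector.

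The relative permittivity $\varepsilon$ on $\{z>0\}$ is real, measurable, and bounded above and below by positive constants. It is $2\pi$-periodic in $y_1$ and $y_2$, and equals $1$ for $z>h$. We call $\varepsilon$ **monotone** if $\partial_z\varepsilon\ge0$ in distributions on $\{z>0\}$. This implies $\varepsilon\le1$.

Fix $k>0$ and $\alpha\in\mathbb R^2$. Fields are $\alpha$-quasi-periodic:
$$A=\sum_{n\in\mathbb Z^2}A_n(z)e^{i\xi_n\cdot y},\qquad \xi_n=n+\alpha .$$
Put $\rho_n=|\xi_n|$, $\beta_n=\sqrt{k^2-\rho_n^2}\in[0,\infty)\cup i(0,\infty)$ and $\gamma_n=\operatorname{Im}\beta_n$.

**Problem (P).** Given $J\in L^2(\Omega)^3$, extended by zero to $z>h$, find quasi-periodic $E,H$, square integrable on every $Y\times(0,R)$, such that
$$\operatorname{curl}E=ikH,\qquad \operatorname{curl}H=-ik\varepsilon E+J,\qquad E_T|_{z=0}=0,$$
and such that $E_n(z)$ and $H_n(z)$ are constant vectors times $e^{i\beta_nz}$ for $z>h$.

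The last requirement is the Rayleigh radiation condition. Plane-wave scattering is the case $J=ik(1-\varepsilon)E^{ir}$, where $E^{ir}$ is the incident wave plus its reflection by the plate.

### Known results

For scalar gratings, vertical monotonicity gives uniqueness at all wave numbers with no smallness condition (Bonnet-Bendhia and Starling [1]). Shipman and Volkov [10] excluded scalar guided modes in "inverse" periodic slabs under a restriction on the width. For Maxwell's equations with a bounded scatterer, radial monotonicity of $L^\infty$ coefficients suffices (Chaumont-Frelet, Moiola and Spence [3]).

For biperiodic Maxwell problems, the general uniqueness results require absorption or exclude a discrete set of wave numbers; see [9] and the recent account in [7]. Haddar and Lechleiter [6] treated lossless rough layers under non-trapping conditions. The best all-frequency result for (P) that I know of weakens their conditions in the periodic case.

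**Theorem (Lechleiter and Nguyen [8]).** *Suppose $\varepsilon$ is Lipschitz and monotone, $\partial_z\varepsilon>0$ on some ball, and*
$$\tfrac14h^2\|\nabla_T\varepsilon^{-1}\|_\infty^2+\sqrt2\,h\,\|\partial_z\varepsilon^{-1}\|_\infty<2. \tag{1}$$
*Then the scattering problem is uniquely solvable for all $k>0$.*

### New results

Let $\varepsilon_+(z)$ and $\varepsilon_-(z)$ be the essential supremum and infimum of $\varepsilon(\cdot,z)$, and set
$$\ell=\operatorname*{ess\,sup}_z\Big(\sqrt{\varepsilon_+(z)}-\sqrt{\varepsilon_-(z)}\Big).$$

**Theorem 1.** *Let $\varepsilon\not\equiv1$ be monotone. Assume one of the following:*

1. *$\nabla_T\varepsilon\in L^\infty$ and $h\,\|\nabla_T\log\varepsilon\|_\infty\le\pi$, with $k>0$ arbitrary;*
2. *$kh\ell\le\pi$, with no regularity assumption on $\varepsilon$.*

*Then (P) has exactly one solution for every $\alpha$ and $J$, and*
$$\|H\|_{H^1(\Omega)}+\|E\|_{L^2(\Omega)}\le C(\varepsilon,h,k,\alpha)\,\|J\|_{L^2(\Omega)}.$$

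Case 1 contains the theorem of [8], because (1) gives
$$h|\nabla_T\log\varepsilon|\le h|\nabla_T\varepsilon^{-1}|<2\sqrt2<\pi .$$
Condition (1) also forces $\varepsilon>1/(1+\sqrt2)$ and forbids interfaces, even at the top of the layer. Case 1 allows arbitrarily large contrast and infinitely many horizontal interfaces. It needs no open set of strict monotonicity.

Case 2 covers, for example, two materials separated by the graph of any measurable periodic function with values in $[0,h]$. Both cases include Rayleigh–Wood frequencies. The exclusion of $\varepsilon\equiv1$ is necessary, since $E=e^{i\xi_n\cdot y}e_3$ is then a homogeneous solution when $k=\rho_n$.

Thus the vertical term in (1) can be deleted. In view of [1] and [3], one might expect the same of the horizontal term. This is false.

**Theorem 2.** *For every $\delta>0$ there are $h,k>0$ and a monotone $\varepsilon\in C^\infty$, with $\partial_z\varepsilon>0$ on some ball and*
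$$1-\delta<\varepsilon\le1,\qquad h\|\partial_z\varepsilon^{-1}\|_\infty<\delta,$$
*such that (P) with $\alpha=0$ and $J=0$ has a nonzero solution. This solution decays exponentially as $z\to\infty$.*

So the constant $\pi$ in Theorem 1 cannot be replaced by $\infty$ in either case. I do not claim that $\pi$ is optimal.

The proof of Theorem 1 starts from a Rellich inequality, in the tradition of [1, 2, 6, 8]. The new step is a horizontally nonlocal test field built from $(-\Delta_T+\pi^2/4h^2)^{-1}$. It turns the indefinite term in that inequality into a sum of nonnegative terms, without differentiating $\varepsilon$ in $z$. No unique continuation theorem is needed.

## 2. Uniqueness

Let $(E,H)$ solve (P) with $J=0$, and put $D=\varepsilon E$. In this section, norms and inner products are those of $L^2(\Omega)$ or $L^2(0,h)$.

### 2.1 Fourier coefficients and energy

Let $\tau_n=\xi_n/\rho_n$, or any horizontal unit vector if $\rho_n=0$. Let $\nu_n=e_3\times\tau_n$, and define
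$$s_n=E_n\cdot\nu_n,\qquad m_n=H_n\cdot\nu_n .$$
Maxwell's equations become
$$H_n=\frac{is_n'}{k}\tau_n+m_n\nu_n+\frac{\rho_ns_n}{k}e_3,\qquad (E_n\cdot\tau_n)'-i\rho_nE_{n,3}=ikm_n, \tag{2}$$
$$D_n\cdot\tau_n=-\frac{im_n'}{k},\qquad D_{n,3}=-\frac{\rho_nm_n}{k},\qquad -s_n''+\rho_n^2s_n=k^2D_n\cdot\nu_n. \tag{3}$$
In particular $H_n$ and $E_{n,T}$ lie in $H^1(0,R)$ for every $R$. Also $E_{n,T}(0)=0$ and $s_n'(h)=i\beta_ns_n(h)$.

Since $\operatorname{div}H=0$ and $\operatorname{curl}H\in L^2_{\rm loc}$, the field $H$ is $H^1$ near $z=h$. Hence $\sum(1+\rho_n)|H_n(h)|^2<\infty$. Together with (2), this gives absolute convergence of the series below.

Integrate
$$(E_n\times\overline{H_n})_3'=ik\big(|H_n|^2-E_n\cdot\overline{D_n}\big)$$
over $(0,h)$ and sum over $n$. By the radiation condition,
$$ik^2\int_\Omega(|H|^2-\varepsilon|E|^2)=\sum_n\big(\beta_n|m_n(h)|^2+\overline{\beta_n}|s_n(h)|^2\big).$$
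The real and imaginary parts give
$$s_n(h)=m_n(h)=0\quad\text{if }\rho_n<k, \tag{4}$$
$$k^2\int_\Omega(|H|^2-\varepsilon|E|^2)=\sum_n\gamma_n\big(|m_n(h)|^2-|s_n(h)|^2\big). \tag{5}$$

### 2.2 A Rellich inequality for rough coefficients

The next lemma is a form of the Maxwell stress identity. Smoothing of monotone coefficients is used for a similar purpose in [3].

**Lemma 3.** *Let $a$ be periodic, bounded above and below by positive constants, and satisfy $\partial_za\ge0$. Let $A$ be quasi-periodic on $\{z>0\}$, with $A,\operatorname{curl}A\in L^2_{\rm loc}$ and $\operatorname{div}(aA)=0$. Then, in distributions on $(0,\infty)$,*
$$\frac{d}{dz}\int_Ya(|A_T|^2-|A_3|^2)\ \ge\ 2\operatorname{Re}\int_Ya\,(A\times\operatorname{curl}\bar A)_3 .$$

*Proof.* If $a$ is smooth, then $\operatorname{div}A\in L^2_{\rm loc}$, so $A\in H^1_{\rm loc}$. The product rule gives
$$\partial_z(a|A|^2)-2\operatorname{Re}\operatorname{div}(aA\bar A_3)=(\partial_za)|A|^2+2\operatorname{Re}\,a(A\times\operatorname{curl}\bar A)_3 .$$
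Integration over $Y$ proves the claim in this case.

In general, fix an interval $I\Subset(0,\infty)$. Let $a_j$ be mollifications of $a$ with nonnegative kernels, so that $\partial_za_j\ge0$ on $Y\times I$. Let $p_j\in H^1(Y\times I)$ be the quasi-periodic solution of
$$\operatorname{div}(a_j\nabla p_j)=\operatorname{div}((a-a_j)A),\qquad p_j=0\ \text{on }Y\times\partial I .$$
In $L^2(Y\times I)$ we have $\|\nabla p_j\|\le C\|(a-a_j)A\|\to0$, by dominated convergence. The fields $A_j=A+\nabla p_j$ satisfy $\operatorname{curl}A_j=\operatorname{curl}A$ and $\operatorname{div}(a_jA_j)=0$. Apply the smooth case to $(a_j,A_j)$ and pass to the limit. ∎

Apply the lemma to $(\varepsilon,E)$ and to $(1,H)$. The two right-hand sides cancel by Maxwell's equations. Hence
$$F(z)=\int_Y\big(\varepsilon|E_T|^2+|H_T|^2-\varepsilon|E_3|^2-|H_3|^2\big)$$
is nondecreasing. For $z>h$, equations (2)–(4) give
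$$F=k^{-2}\sum_n(\beta_n^2+|\beta_n|^2)(|s_n|^2+|m_n|^2)=0 .$$
So $F\le0$ almost everywhere. Put
$$Q=\int_\Omega\big(\varepsilon|E_T|^2-|H_3|^2\big).$$
Since $\int_0^hF=2Q+\int_\Omega(|H|^2-\varepsilon|E|^2)$, equation (5) yields
$$2k^2Q+\sum_n\gamma_n\big(|m_n(h)|^2-|s_n(h)|^2\big)\le0. \tag{6}$$

### 2.3 The nonlocal test field

Let $\lambda=\pi^2/(4h^2)$. Since $s_n(0)=0$,
$$\|s_n'\|^2\ge\lambda\|s_n\|^2, \tag{7}$$
with equality only for multiples of $\sin(\pi z/2h)$.

For a constant $b\ge0$, to be chosen, set
$$N_n=\frac{\rho_n^2}{\rho_n^2+b},\qquad \phi_n=\frac{-i\rho_ns_n}{\rho_n^2+b},$$
with both equal to zero if $\rho_n=0$. Define
$$\phi=\sum_n\phi_ne^{i\xi_n\cdot y},\qquad Z=e_3\times\nabla_T\phi,\qquad W=E_T-Z .$$
These belong to $L^2(\Omega)$, and
$$Z_n=N_ns_n\nu_n,\qquad \partial_1W_2-\partial_2W_1=-b\phi. \tag{8}$$

Multiply the last equation in (3) by $N_n\bar s_n$, integrate, and sum. Using (4), we get
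$$k^2\langle\varepsilon E_T,Z\rangle=\sum_nN_n\big(\|s_n'\|^2+\rho_n^2\|s_n\|^2+\gamma_n|s_n(h)|^2\big).$$
We also have $k^2\|H_3\|^2=\sum\rho_n^2\|s_n\|^2$ and $(1-N_n)\rho_n^2=bN_n$. Therefore
$$k^2Q=\mathcal A+\sum_nN_n\big(\|s_n'\|^2-\lambda\|s_n\|^2+\gamma_n|s_n(h)|^2\big), \tag{9}$$
where
$$\mathcal A=k^2\operatorname{Re}\langle\varepsilon E_T,W\rangle+(\lambda-b)\sum_nN_n\|s_n\|^2 .$$

**Lemma 4.** *Under either hypothesis of Theorem 1, one can choose $b$ so that $\mathcal A\ge0$, and $N_n>1/2$ whenever $\rho_n>k$.*

*Proof.* Suppose first that $kh\ell\le\pi$, and take $b=0$. Then $N_n=1$ for $\rho_n\neq0$. The fields $Z$ and $W$ are orthogonal on almost every horizontal slice, and $\sum N_n\|s_n\|^2=\|Z\|^2$.

With $\varepsilon_*(z)=\sqrt{\varepsilon_+(z)\varepsilon_-(z)}$ we have $|\varepsilon-\varepsilon_*|\le\ell\sqrt\varepsilon$. Thus
$$\operatorname{Re}\langle\varepsilon E_T,W\rangle=\int_\Omega\Big(\varepsilon|W|^2+(\varepsilon-\varepsilon_*)\operatorname{Re}(Z\cdot\bar W)\Big)\ge-\frac{\ell^2}{4}\|Z\|^2 .$$
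Hence $\mathcal A\ge(\lambda-k^2\ell^2/4)\|Z\|^2\ge0$.

Otherwise hypothesis 1 holds, and $kh>\pi$ because $\ell<1$. Take $b=\lambda$. Then $b<k^2$, so $N_n>1/2$ for $\rho_n>k$. Put $g=e_3\times\nabla_T\log\varepsilon$, so that
$$\varepsilon Z=e_3\times\nabla_T(\varepsilon\phi)-\varepsilon\phi g .$$
A horizontal integration by parts and (8) give
$$\langle\varepsilon Z,W\rangle=\lambda\int_\Omega\varepsilon|\phi|^2-\langle\varepsilon\phi g,W\rangle .$$
Since $E_T=W+Z$ and $|g|\le\pi/h$,
$$\mathcal A=k^2\int_\Omega\varepsilon\Big(\big|W-\tfrac12\phi g\big|^2+\big(\lambda-\tfrac14|g|^2\big)|\phi|^2\Big)\ge0 .\qquad∎$$

### 2.4 Conclusion

Insert (9) into (6):
$$2\mathcal A+2\sum_nN_n\big(\|s_n'\|^2-\lambda\|s_n\|^2\big)+\sum_n\gamma_n\big(|m_n(h)|^2+(2N_n-1)|s_n(h)|^2\big)\le0 .$$
Every term is nonnegative, so every term vanishes. Together with (4), this gives
$$s_n(h)=m_n(h)=0\quad\text{whenever }\rho_n\ne k .$$
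Then (9) gives $Q=0$. Moreover, equality holds in (7) whenever $\rho_n\neq0$. For those $n$ we have $s_n=s_n(h)\sin(\pi z/2h)$ on $(0,h)$.

Let $S=\sum_{\rho_n=k}\|s_n\|^2$, so that $\|H_3\|^2=S$. For $\rho_n=k$, equation (3) gives $D_n\cdot\nu_n=(1+\lambda/k^2)s_n$. Since $\varepsilon\le1$ and $Q=0$,
$$(1+\lambda/k^2)^2S\le\|D_T\|^2\le\int_\Omega\varepsilon|E_T|^2=S .$$
Hence $S=0$, and $E_T=0$ in $\Omega$.

By (3), every $m_n$ is now constant on $(0,h)$. So in $\Omega$ the component $D_3$ equals the finite sum
$$v(y)=-\sum_{\rho_n=k}m_n(h)e^{i\xi_n\cdot y}.$$
For $\rho_n=k$, equations (2) and (3) give $E_{n,3}=-m_n=D_{n,3}$. Therefore
$$\int_\Omega(\varepsilon^{-1}-1)|v|^2=\langle E_3-D_3,v\rangle=0 .$$
As $\varepsilon\le1$ and $\varepsilon\not\equiv1$, the real-analytic function $v$ vanishes on a set of positive measure. So $v=0$.

Thus all $s_n$ and $m_n$ vanish on $(0,h)$, and $H=0$ in $\Omega$. Continuity of $H_n$ and the radiation condition give $H=0$ everywhere. Hence $E=0$.

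## 3. Existence

We use a variant of the $H^1$ formulation in [8, 9]. Let $\mathcal H$ be the space of quasi-periodic fields in $H^1(\Omega)^3$ whose third component vanishes on $z=0$. We seek $H\in\mathcal H$ such that, for all $\Psi\in\mathcal H$,
$$\begin{aligned}\int_\Omega\Big(\nabla H:\nabla\bar\Psi&+(\varepsilon^{-1}-1)\operatorname{curl}H\cdot\operatorname{curl}\bar\Psi-i\operatorname{div}H\operatorname{div}\bar\Psi-k^2H\cdot\bar\Psi\Big)\\&-i\sum_n\beta_nH_n(h)\cdot\overline{\Psi_n(h)}=\int_\Omega\varepsilon^{-1}J\cdot\operatorname{curl}\bar\Psi .\end{aligned} \tag{10}$$
The form on the left is bounded. Its real part at $\Psi=H$ is at least $\|\nabla H\|^2-k^2\|H\|^2$. It therefore defines a Fredholm operator of index zero.

We show that any solution of (10) gives a solution of (P). Extend $H$ to $z>h$ by its Rayleigh series, and set
$$P=\varepsilon^{-1}J-(\varepsilon^{-1}-1)\operatorname{curl}H .$$
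Extend $H_T,P_3$ evenly and $H_3,P_T$ oddly to $z<0$. Then (10) says that, on $\mathbb R^3$,
$$-\Delta H-k^2H+i\nabla(1_{|z|<h}\operatorname{div}H)=\operatorname{curl}P .$$

Put $\vartheta=1-i1_{|z|<h}$ and $\psi=\vartheta\operatorname{div}H$. Taking the divergence gives
$$-\psi_n''+\rho_n^2\psi_n=k^2\vartheta^{-1}\psi_n .$$
Evenness and the Rayleigh series give $\psi_n'(0)=0$ and $\psi_n'(h)=i\beta_n\psi_n(h)$. Multiply by $\bar\psi_n$, integrate over $(0,h)$, and take imaginary parts:
$$\tfrac12k^2\|\psi_n\|^2+\operatorname{Re}\beta_n\,|\psi_n(h)|^2=0 .$$
So $\psi_n$ vanishes on $(0,h)$, and hence everywhere. Thus $\operatorname{div}H=0$.

Now $E=\frac ik(\operatorname{curl}H-P)$ satisfies $\operatorname{curl}E=ikH$ on $\mathbb R^3$, and $\operatorname{curl}H=-ik\varepsilon E+J$ on $z>0$. Since $E_T$ is odd in $z$, its trace on the plate vanishes. So $(E,H)$ solves (P).

By Section 2 the Fredholm operator is injective, so it is boundedly invertible. This proves Theorem 1. ∎

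## 4. A monotone layer with a bound state

We place thin walls of slightly lower permittivity along the nodal planes of a barely evanescent wave. The walls couple this wave to a single radiating wave of the other polarization. We then tune two parameters so that the radiation cancels exactly. The construction is motivated by backward waves in dielectric-loaded waveguides [4] and by the tuning of bound states in [5].

Notation in this section is independent of Sections 2 and 3. Fields are real unless stated otherwise.

### 4.1 A model shooting problem

For $\omega=(\omega_1,\omega_2)$ with $0<\omega_1<\omega_2$, put
$$U=\omega_1^2\omega_2^2,\qquad c=\sqrt{(1+\omega_1^2)(1+\omega_2^2)} .$$
On $[0,1]$ solve
$$u'=v,\quad v'=(U-c^2)u+cw,\quad m'=w-cu,\quad w'=m, \tag{11}$$
with $(u,v,m,w)(1)=(0,0,1,-1)$. Set $\Phi_0(\omega)=(u(0),w(0))$.

The vector $(u,w)$ has value $(0,-1)$ and derivative $(0,1)$ at $t=1$, and it satisfies
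$$\binom uw''=-\begin{pmatrix}c^2-U&-c\\c&-1\end{pmatrix}\binom uw .$$
The matrix has eigenvalues $\omega_j^2$, with eigenvectors $(1+\omega_j^2,c)$. Write $(0,1)=\mathbf b_1+\mathbf b_2$ along these eigenvectors. The vectors $\mathbf b_j$ are linearly independent and smooth in $\omega$, and
$$\Phi_0(\omega)=-\sum_{j=1}^2\Big(\cos\omega_j+\frac{\sin\omega_j}{\omega_j}\Big)\mathbf b_j .$$

The function $x\cos x+\sin x$ has zeros $\omega_1^*\in(\pi/2,\pi)$ and $\omega_2^*\in(3\pi/2,2\pi)$. Its derivative at a zero is $(2+x^2)\cos x\neq0$. So $\omega^*$ is a nondegenerate zero of $\Phi_0$.

Fix a small closed disc $B$ around $\omega^*$ containing no other zero. By Brouwer degree, **every continuous map $B\to\mathbb R^2$ that is uniformly close enough to $\Phi_0$ has a zero.**

Below, $\eta>0$ is small. All constants are independent of $\eta$, of $\omega\in B$, and of the parameters $\kappa\in[0.9,1]$ and $k\in(0,1]$.

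### 4.2 Symmetries and the medium

Work on $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R^2/(2\pi\mathbb Z\times2\pi\kappa^{-1}\mathbb Z)$. Write $(\cdot,\cdot)$ for the inner product on $\mathbb T$ and $\langle\cdot,\cdot\rangle$ for that on $\mathbb T\times\mathbb R$.

Call a vector field *symmetric* if it changes sign under $y\mapsto y+(\pi,\pi/\kappa)$ and has these parities:

| Component | in $y_1$ | in $y_2$ | in $z$ |
|---|---|---|---|
| first | even | even | odd |
| second | odd | odd | odd |
| third | odd | even | even |

Its horizontal frequencies are $\xi=(n_1,\kappa n_2)$ with $n_1+n_2$ odd. Define the orthonormal fields
$$f_1=\sqrt2\cos(\kappa y_2)\,e_1,\qquad f_2=\sqrt2\cos y_1\,e_1,\qquad f_3=\sqrt2\sin y_1\,e_3 .$$
On each slice, the part of a symmetric field with $n=(0,\pm1)$ is a multiple of $f_1$. The part with $n=(\pm1,0)$ is a combination of $f_2$ and $f_3$. All other frequencies with $n_1+n_2$ odd satisfy $|\xi|>2$; we call them *high*.

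Let $\zeta$ be dual to $z$, and put $K=(\xi,\zeta)$. Define the Fourier multiplier $G$ by
$$\widehat G(n,\zeta)=\begin{cases}\dfrac{k^2I-KK^{\top}}{|K|^2-k^2},&n\text{ high},\\[2mm]-I,&n=(\pm1,0),\\ 0,&\text{otherwise.}\end{cases}$$
It is self-adjoint, has norm at most $1$, and preserves real symmetric fields. On high frequencies it equals $k^2(\operatorname{curl}\operatorname{curl}-k^2)^{-1}$.

Let $G_0$ be the operator with symbol $\widehat G(n,0)$, acting on each slice. It preserves horizontal fields and vertical fields.

The symbols $\partial_\zeta\widehat G$, $\partial_\zeta^2\widehat G$, $\zeta\partial_\zeta\widehat G$, $\partial_k\widehat G$ and $\partial_\kappa\widehat G$ are uniformly bounded. The horizontal $2\times2$ block of $\widehat G$ is even in $\zeta$. By Plancherel,
$$\|(G-G_0)p\|\le C\|\partial_zp\|, \tag{12}$$
$$|\langle(G-G_0)p,\tilde p\rangle|\le C\|\partial_zp\|\,\|\partial_z\tilde p\|\quad\text{for horizontal }p,\tilde p. \tag{13}$$

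Fix an even, nonnegative, nonzero $\theta\in C_c^\infty(-1,1)$, and put
$$q(y)=\eta\,\theta(\eta^{-2}\sin y_1)\,(1+\cos y_1\cos\kappa y_2),\qquad \mu=\int_{\mathbb T}q\asymp\eta^3 .$$
The number $\mu$ does not depend on $\kappa$. We have $0\le q\le C\eta$, and $|\sin y_1|\le\eta^2$ on the support of $q$. Hence
$$(qf_1,f_1)=\mu,\quad (qf_1,f_2)=\mu(1+O(\eta^4)),\quad (qf_2,f_2)\le2\mu,\quad (qf_3,f_3)\le2\eta^4\mu .$$

For $0\le\sigma\le2$ define the self-adjoint operator
$$T_\sigma=(I+\sigma qG_0)^{-1}\sigma q=\sigma\sqrt q\,(I+\sigma\sqrt qG_0\sqrt q)^{-1}\sqrt q ,$$
and let $t_{ij}(\sigma)=(T_\sigma f_i,f_j)$. Then $T_0=0$ and
$$\partial_\sigma T_\sigma=\sqrt q\,(I+\sigma\sqrt qG_0\sqrt q)^{-2}\sqrt q=\sqrt q\,(I+O(\eta))\sqrt q .$$
Similarly $\partial_kT_\sigma=\sqrt q\,O(\eta)\sqrt q$. It follows that
$$\begin{gathered}\partial_\sigma t_{11}=\mu(1+O(\eta)),\qquad \partial_\sigma t_{12}=\mu(1+O(\eta)),\qquad \partial_kt_{11}=O(\eta\mu),\\ t_{22}=O(\mu),\qquad t_{33}=O(\eta^4\mu),\qquad t_{13}=t_{23}=0,\end{gathered} \tag{14}$$
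and
$$\|T_\sigma f_j\|+\|\partial_\sigma T_\sigma f_j\|\le\begin{cases}C\eta^2,&j=1,2,\\C\eta^4,&j=3.\end{cases} \tag{15}$$

**Choice of parameters.** Let $\tau(\kappa)$ be the value of $t_{11}(1)$ at $k=1$. It is continuous in $\kappa$, since in the coordinates $(y_1,\kappa y_2)$ only $G_0$ depends on $\kappa$. The function $\kappa^2-1+\tau(\kappa)$ is negative at $0.9$ and positive at $1$. So we can fix a **rational** $\kappa$, depending only on $\eta$, with
$$|\kappa^2-1+\tau(\kappa)|\le\eta\mu^2 .$$
In particular $\kappa^2=1+O(\mu)$. For $\omega\in B$ set
$$h=\frac c\mu,\qquad k^2=1-h^{-2},\qquad \sigma_*=1+\frac{U-1}{ch}.$$
Then $h^2\kappa^2(k^{-2}-1)=1+O(\mu)$, and (14) gives $h^2(t_{11}(\sigma_*)-\tau(\kappa))=U-1+O(\eta)$. Thus
$$h^2\big(\kappa^2k^{-2}-1+t_{11}(\sigma_*)\big)=U+O(\eta). \tag{16}$$

Let $d=\eta^{1/2}$. Choose an even $\chi\in C_c^\infty(-1,1)$ that equals $1$ on $[0,1-d]$, is nonincreasing on $[0,1]$, and satisfies $|\chi'|\le2/d$. Define
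$$\sigma(t)=\sigma_*\chi(t),\qquad V(y,z)=\sigma(z/h)\,q(y),\qquad \varepsilon=1-V .$$
This $\varepsilon$ is smooth. On $z>0$ it is monotone, with $\partial_z\varepsilon>0$ on some ball, and
$$\|1-\varepsilon\|_\infty=O(\eta),\qquad h\|\partial_z\varepsilon^{-1}\|_\infty=O(\eta^{1/2}). \tag{17}$$

### 4.3 Exact reduction to two functions

The operator
$$T=(I+VG)^{-1}V=\sqrt V(I+\sqrt VG\sqrt V)^{-1}\sqrt V$$
is self-adjoint, has norm $O(\eta)$, and preserves real symmetric fields.

Let $\mathcal X=\{(u,m)\in H^1(0,1;\mathbb R^2):u(0)=0\}$. For $X=(u,m)\in\mathcal X$, extend $u$ oddly and $m$ evenly. With $t=z/h$, put
$$E^X=u(t)f_1+h^{-1}m'(t)f_2+m(t)f_3\quad\text{for }|z|<h,$$
and $E^X=0$ elsewhere. Define a bilinear form on $\mathcal X$ by
$$\begin{aligned}\mathfrak b(X,\tilde X)={}&\int_0^1\Big(k^{-2}u'\tilde u'+h^2(\kappa^2k^{-2}-1)u\tilde u+m'\tilde m'+m\tilde m\Big)dt\\&+m(1)\tilde m(1)+\frac h2\langle TE^X,E^{\tilde X}\rangle .\end{aligned}$$

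**Lemma 5.** *Suppose $X\in\mathcal X$ satisfies $u(1)=0$, $m(1)=1$ and $\mathfrak b(X,\cdot)=0$. Then there is a nonzero symmetric field $E$ with $E,\operatorname{curl}E\in L^2(\mathbb T\times\mathbb R)$ and $\operatorname{curl}\operatorname{curl}E=k^2\varepsilon E$.*

*Proof.* For $|z|\le h$ set $\mathsf u(z)=u(z/h)$ and $\mathsf m(z)=m(z/h)$. For $|z|>h$ set $\mathsf u=0$ and $\mathsf m=e^{1-|z|/h}$. Both functions lie in $H^1(\mathbb R)$.

Let $P=TE^X$ and $P^{(j)}(z)=(P(\cdot,z),f_j)$. Then, in distributions on $\mathbb R$,
$$-\mathsf u''+(\kappa^2-k^2)\mathsf u=-k^2P^{(1)},\qquad -\mathsf m''+(1-k^2)\mathsf m=(P^{(2)})'-P^{(3)}. \tag{18}$$
Indeed, by parity it suffices to test the first equation with odd functions and the second with even functions. For those, (18) is the equation $\mathfrak b(X,\cdot)=0$. The term $m(1)\tilde m(1)$ accounts for the integrals over $|z|>h$.

Define the $L^2$ field
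$$E=\mathsf uf_1+\mathsf m'f_2+\mathsf mf_3-GP .$$
Then $VE=VE^X-VGP=P$. So it suffices to check $(\operatorname{curl}\operatorname{curl}-k^2)E=-k^2P$ at each frequency.

- At high frequencies this holds by the definition of $G$.
- At $n=(0,\pm1)$ the field is $\mathsf uf_1$, which is divergence free. The claim is the first equation in (18).
- At $n=(\pm1,0)$ the field is $(\mathsf m'+P^{(2)})f_2+(\mathsf m+P^{(3)})f_3$. By (18), its curl is $-k^2\mathsf m\sqrt2\cos y_1\,e_2$. Its double curl is therefore $k^2(\mathsf m'f_2+\mathsf mf_3)$, as required.

Since $E$ and $\operatorname{curl}\operatorname{curl}E$ are in $L^2$, Plancherel gives $\operatorname{curl}E\in L^2$. Finally, $(E,f_3)=\mathsf m\ne0$ for $z>h$. ∎

### 4.4 The reduced form is almost local

Put
$$\Lambda(t)=h^2\big(t_{11}(\sigma_*)-t_{11}(\sigma(t))\big).$$
By (14), $\Lambda$ is smooth and nondecreasing on $[0,1]$. It vanishes on $[0,1-d]$ and is at most $C\eta^{-3}$.

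**Lemma 6.** *There are bounded linear maps $X\mapsto r_j=r_j[X]$ from $\mathcal X$ to $L^2(0,1)$ such that*
$$\begin{aligned}\mathfrak b(X,\tilde X)=\int_0^1\Big(&(u'+r_1)\tilde u'+\big((U-\Lambda)u+cm'+r_2\big)\tilde u\\&+(m'+cu+r_3)\tilde m'+(m+r_4)\tilde m\Big)dt+m(1)\tilde m(1),\end{aligned} \tag{19}$$
$$\|r_1\|_{L^2}\le C\eta^2\|X\|_{H^1},\qquad \|r_2\|_{L^1}+\|r_3\|_{L^2}+\|r_4\|_{L^2}\le C\eta^{1/4}\|X\|_{H^1}. \tag{20}$$
*For fixed $\eta$, these maps are norm-continuous in $\omega$.*

*Proof.* Let $X$ and $\tilde X$ have norm at most $1$. A tilde marks objects built from $\tilde X$. Define $p=T_{\sigma(z/h)}E^X$ slice by slice, and let $R=(G-G_0)p$.

Since $(I+VG_0)p=VE^X$, we have $TE^X=p-TR$. Using this identity for both $X$ and $\tilde X$ gives
$$\langle TE^X,E^{\tilde X}\rangle=\langle p,E^{\tilde X}\rangle-\langle R,\tilde p\rangle+\langle R,T\tilde R\rangle. \tag{21}$$

Split $p=p_1+p_2+p_3$ according to the three terms of $E^X$, and put $R_j=(G-G_0)p_j$. From (15), $h\asymp\eta^{-3}$ and $\|\chi'\|_{L^2}\le Cd^{-1/2}$, we obtain
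$$\sqrt h\,\big(\|\partial_zp_1\|+\|\partial_zp_3\|\big)\le C\eta^2d^{-1/2},\qquad \sqrt h\,\|p_2\|\le C\eta^2,\qquad \sqrt h\,\|p_3\|\le Ch\eta^4\le C\eta .$$
By (12) and the boundedness of $G-G_0$, it follows that $\sqrt h\|R_j\|\le C\eta^2d^{-1/2}$ for each $j$.

The fields $p_1,\tilde p_1$ are horizontal, so (13) gives $h|\langle R_1,\tilde p_1\rangle|\le C\eta^4/d$. If $(i,j)\neq(1,1)$, use $\langle R_i,\tilde p_j\rangle=\langle p_i,\tilde R_j\rangle$ and the bound on $p_2$ or $p_3$ to get
$$h|\langle R_i,\tilde p_j\rangle|\le C\eta^3d^{-1/2}.$$
Also $h|\langle R,T\tilde R\rangle|\le C\eta^5/d$.

So $h/2$ times the last two terms of (21) is a bilinear form of norm $O(\eta^2)$. By the Riesz theorem it equals
$$\int_0^1(g_1\tilde u'+g_2\tilde m'+g_3\tilde m)\,dt,$$
with $g_j$ linear in $X$ and $\|g_j\|_{L^2}\le C\eta^2\|X\|_{H^1}$.

The remaining term is
$$\frac h2\langle p,E^{\tilde X}\rangle=\int_0^1\Big(h^2t_{11}u\tilde u+ht_{12}(u\tilde m'+m'\tilde u)+t_{22}m'\tilde m'+h^2t_{33}m\tilde m\Big)dt,$$
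with $t_{ij}$ evaluated at $\sigma(t)$. Let $U_\eta$ be the left side of (16), and put $a(t)=ht_{12}(\sigma(t))-c$. Then (19) holds with
$$\begin{aligned}r_1&=(k^{-2}-1)u'+g_1,&r_2&=(U_\eta-U)u+am',\\ r_3&=t_{22}m'+au+g_2,&r_4&=h^2t_{33}m+g_3 .\end{aligned}$$
By (14), $a=c(\chi-1)+O(\eta)$, so $\|a\|_{L^2}=O(\eta^{1/4})$. Also $h^2t_{33}=O(\eta)$. Together with (14) and (16), this proves (20).

For continuity, use the variable $t=z/h$. Then $V$ is $\sigma_*$ times a fixed function, and $G$ has symbol $\widehat G(n,\zeta/h)$. This symbol is continuous in $(h,k)$, uniformly in $(n,\zeta)$, because $\zeta\partial_\zeta\widehat G$ and $\partial_k\widehat G$ are bounded. So all the forms above, and their Riesz representatives, are norm-continuous in $\omega$. ∎

### 4.5 Proof of Theorem 2

Extend $r_j$ to all of $H^1(0,1;\mathbb R^2)$ by $r_j[(u,m)]=r_j[(u-u(0),m)]$. Consider
$$\begin{aligned}u'&=v-r_1,&v'&=(U-c^2-\Lambda)u+cw+r_2-cr_3,\\ m'&=w-cu-r_3,&w'&=m+r_4,\end{aligned} \tag{22}$$
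with $r_j=r_j[(u,m)]$ and $(u,v,m,w)(1)=(0,0,1,-1)$.

**Solvability.** First regard the $r_j$ as given functions, and allow any terminal data. Put
$$\mathcal E^2=(1+\Lambda)u^2+v^2+m^2+w^2 .$$
On differentiating, the terms $\Lambda uv$ cancel, and $\Lambda'u^2\ge0$. Hence
$$-(\mathcal E^2)'\le C\mathcal E^2+C\mathcal E\big(\sqrt{1+\Lambda}\,|r_1|+|r_2|+|r_3|+|r_4|\big).$$
Gronwall's inequality, run downward from $t=1$, and the equations for $u'$ and $m'$ give
$$\sup\mathcal E+\|(u,m)\|_{H^1}\le C\big(\mathcal E(1)+\eta^{-3/2}\|r_1\|_{L^2}+\|r_2\|_{L^1}+\|r_3\|_{L^2}+\|r_4\|_{L^2}\big). \tag{23}$$

Now map $X$ to the $(u,m)$-part of the solution with forcing $r_j[X]$ and terminal data $(0,0,1,-1)$. By (20) and (23), this is an affine contraction of $H^1(0,1;\mathbb R^2)$ with constant $O(\eta^{1/4})$. So (22) has a unique solution, with $\|(u,m)\|_{H^1}=O(1)$, and it depends continuously on $\omega$. It differs uniformly by $O(\eta^{1/4})$ from the *unforced* solution, obtained by setting all $r_j=0$.

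**Comparison with the model.** For the unforced solution, $\mathcal E=O(1)$. Repeat the energy estimate for $((1+\Lambda)u^2+v^2)^{1/2}$ alone, treating $cw$ as a bounded forcing. This quantity vanishes at $t=1$, so it is $O(d)$ on $[1-d,1]$. Since $m'$ and $w'$ are bounded, the unforced solution equals $(0,0,1,-1)+O(d)$ at $t=1-d$.

The solution of (11) has the same property. On $[0,1-d]$ the two solve the same system, because $\Lambda=0$ there. Therefore the continuous map $\Phi_\eta(\omega)=(u(0),w(0))$ defined by (22) satisfies
$$\sup_B|\Phi_\eta-\Phi_0|=O(\eta^{1/4}).$$
By Section 4.1, it has a zero in $B$ for every sufficiently small $\eta$.

**The bound state.** At this zero, $X=(u,m)$ belongs to $\mathcal X$. By (19) and (22), for every $\tilde X\in\mathcal X$,
$$\mathfrak b(X,\tilde X)=\int_0^1(v\tilde u+w\tilde m)'\,dt+m(1)\tilde m(1)=0,$$
because $\tilde u(0)=w(0)=v(1)=0$ and $w(1)=-m(1)$.

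Lemma 5 now gives a nonzero field $E$. With the complex field $H=(ik)^{-1}\operatorname{curl}E$, it solves the homogeneous Maxwell equations. Since $E_T$ is odd in $z$, it satisfies the boundary condition on the plate.

For $z>h$, each Fourier coefficient of $E$ and $H$ is a square-integrable solution of $f''+(k^2-|\xi|^2)f=0$. It therefore vanishes if $|\xi|\le k$, and is a multiple of $\exp(-\sqrt{|\xi|^2-k^2}\,z)$ otherwise. This gives the radiation condition and exponential decay.

Finally, write $\kappa=j/l$ with positive integers $j,l$. The rescaled functions $\varepsilon(lx)$, $E(lx)$ and $H(lx)$ are $2\pi$-periodic in both horizontal variables. They solve (P) with $\alpha=0$, $J=0$, wave number $lk$ and height $h/l$. The quantities in (17) are unchanged by this rescaling, and both are below $\delta$ for small $\eta$. ∎

## References

1. A.-S. Bonnet-Bendhia and F. Starling, *Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem*, Math. Methods Appl. Sci. 17 (1994), 305–338.
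2. S. N. Chandler-Wilde and P. Monk, *Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces*, SIAM J. Math. Anal. 37 (2005), 598–618.
3. T. Chaumont-Frelet, A. Moiola and E. A. Spence, *Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media*, J. Math. Pures Appl. 179 (2023); arXiv:2301.07092.
4. P. J. B. Clarricoats and R. A. Waldron, *Non-periodic slow-wave and backward-wave structures*, J. Electronics and Control 8 (1960), 455–458.
5. H. Friedrich and D. Wintgen, *Interfering resonances and bound states in the continuum*, Phys. Rev. A 32 (1985), 3231–3242.
6. H. Haddar and A. Lechleiter, *Electromagnetic wave scattering from rough penetrable layers*, SIAM J. Math. Anal. 43 (2011), 2418–2443.
7. G. Hu, A. Kirsch and Y. Zhong, *Limiting absorption principle for time-harmonic acoustic and electromagnetic scattering of plane waves from a bi-periodic inhomogeneous layer*, arXiv:2603.05013 (2026).
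8. A. Lechleiter and D.-L. Nguyen, *On uniqueness in electromagnetic scattering from biperiodic structures*, ESAIM: M2AN 47 (2013), 1167–1184; arXiv:1201.0690.
9. G. Schmidt, *On the diffraction by biperiodic anisotropic structures*, Appl. Anal. 82 (2003), 75–92.
10. S. Shipman and D. Volkov, *Guided modes in periodic slabs: existence and nonexistence*, SIAM J. Appl. Math. 67 (2007), 687–713.
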